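\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Semi-Separable Kernels and Nilpotent Approximation]{(Modified)
Fredholm Determinants for Semi-Separable Integral Kernels via Nilpotent
Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B10, 47G10, Secondary: 45D05.}
\keywords{Fredholm determinants, semi-separable kernels, Volterra operators,
finite rank approximation.}

\begin{abstract}
We give a short proof of the formulas of Gesztesy and Makarov that reduce the
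($2$-modified) Fredholm determinant of an operator with a matrix-valued
semi-separable kernel, on an arbitrary interval, to the determinant of a
finite matrix. We exhibit the operator as a limit of explicit finite rank
operators whose Fredholm determinants all equal that finite determinant. One
computation settles both the trace class and the Hilbert--Schmidt case, and
continuity is the only property of infinite determinants that it uses. In
particular, Lidskii's theorem is not needed.

The same proof applies to operator-valued kernels, and to nuclear operators
in $L^q$, $q\neq2$, where Lidskii's theorem is false.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

The aim of this note is to derive from linear algebra the determinant
formulas of Gesztesy and Makarov \cite{GM03} for an integral operator $K$ in
$L^2((a,b);dx)^m$, $-\infty\leq a<b\leq\infty$, with a semi-separable kernel
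\begin{equation}
K(x,x')=\begin{cases} f_1(x)g_1(x'), & a<x'<x<b,\\
f_2(x)g_2(x'), & a<x<x'<b. \end{cases} \label{kernel}
\end{equation}
Here $f_j$ and $g_j$ are square integrable matrix functions of sizes
$m\times n_j$ and $n_j\times m$. Put
\begin{equation}
h(x,x')=f_1(x)g_1(x')-f_2(x)g_2(x'), \label{h}
\end{equation}
and for $\alpha\in\bbC$ consider the Volterra equations
\begin{align}
\hat f_1(x,\alpha)&=f_1(x)-\alpha\int_x^b dx'\,h(x,x')\hat f_1(x',\alpha),
\label{volt1}\\
\hat f_2(x,\alpha)&=f_2(x)+\alpha\int_a^x dx'\,h(x,x')\hat f_2(x',\alpha).
\label{volt2}
\end{align}
The principal result of \cite{GM03} states that if $K$ is trace class, then
\begin{equation}
\det(I-\alpha K)={\det}_{\bbC^{n_j}}\bigg(I_{n_j}-\alpha\int_a^b dx\,
g_j(x)\hat f_j(x,\alpha)\bigg),\quad j=1,2. \label{main}
\end{equation}
Without the trace class assumption, ${\det}_2(I-\alpha K)$ equals the
right-hand side of \eqref{main} times
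$\exp\big(\alpha\int_a^b dx\,\tr_{\bbC^m}(f_j(x)g_j(x))\big)$. These formulas
yield the theorem of Jost and Pais \cite{JP51} on the Jost function. For the
related identification of Evans functions with Fredholm determinants, see
\cite{GLM07}.

Let us first recall how they are proved in \cite{GM03}. Following
\cite[Ch.\ IX]{GGK90} and \cite[Ch.\ XIII]{GGK00} (see also \cite{GK84}), one
writes $K=H+QR$, with $H$ a Volterra operator and $QR$ of finite rank, and
factors
\begin{equation}
I-\alpha K=(I-\alpha H)(I-\alpha\widehat QR),\quad
\widehat Q=(I-\alpha H)^{-1}Q. \label{factor}
\end{equation}
Three further ingredients are then used:
\begin{itemize}
\item[$(a)$] The resolvent kernel of $H$, constructed from a first-order
system of differential equations, shows that $H$ has no nonzero spectrum.
\item[$(b)$] Lidskii's theorem, with the accompanying eigenvalue products for
$\det$ and ${\det}_2$, gives ${\det}_2(I-\alpha H)=1$ and, in the trace class
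case, $\tr(H)=0$ and $\det(I-\alpha H)=1$.
\item[$(c)$] The product and commutation formulas for infinite determinants
give \eqref{main}. A second computation handles ${\det}_2$, whose product
formula carries an exponential correction.
\end{itemize}
The later treatments \cite{CGPST14} and \cite{GN15}, which allow
operator-valued kernels, follow the same plan.

We keep the algebraic identity \eqref{factor} and dispense with $(a)$--$(c)$.
Let $X_N$ average a function over the cells of a fine grid and move each
average one cell to the right. If $H$ integrates over $x'<x$, then $X_NH$ has
finite rank and is nilpotent. Replacing $H$ by $X_NH$ \emph{in the first
factor of \eqref{factor} only}, we obtain finite rank operators $K_N\to K$.
By linear algebra, $\det(I-\alpha K_N)$ equals the right-hand side of
\eqref{main} for every $N$. Letting $N\to\infty$ gives the formulas for
$\det$, for ${\det}_2$, and for the trace at the same time.

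The idea of multiplying a triangular operator by triangular finite rank
contractions tending strongly to $I$ is due to Erdos \cite{Er68},
\cite{Er74}, who used it to prove Lidskii's theorem (see \cite{FJ16} for
Banach spaces). In that generality one needs a maximal chain of invariant
subspaces and a density theorem for nest algebras. Neither is needed here,
since the chain is given and the contractions are explicit.

Section \ref{s2} constructs the nilpotent approximations. Section \ref{s3}
proves Theorem \ref{tmain}, which contains all assertions of
\cite[Theorems 3.2 and 3.3]{GM03} under the original hypotheses. Section
\ref{s4}, on which the preceding sections do not depend, carries the proof
over to operator-valued kernels and to $L^q$.

\section{Semi-separable kernels and nilpotent operators of finite rank}
\label{s2}

Our standing assumptions are those of \cite{GM03}.

\begin{hypothesis} \label{hyp}
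Let $-\infty\leq a<b\leq\infty$, $m,n_1,n_2\in\bbN$, and
\begin{equation}
f_j\in L^2((a,b);dx)^{m\times n_j},\quad
g_j\in L^2((a,b);dx)^{n_j\times m},\quad j=1,2.
\end{equation}
\end{hypothesis}

We write $\cH=L^2((a,b);dx)^m$. The trace class and the Hilbert--Schmidt class
on $\cH$ are denoted by $\cB_1$ and $\cB_2$, and their norms by $\|\cdot\|_1$
and $\|\cdot\|_2$. The finite rank operators are dense in both. The kernel
\eqref{kernel} is square integrable, so $K\in\cB_2$. Define
$Q_j\colon\bbC^{n_j}\to\cH$, $R_j\colon\cH\to\bbC^{n_j}$, and $H_j\in\cB_2$
by\footnote{In \cite{GM03}, the operators $Q_1,R_1,H_1$ are called $S,T,H_b$,
and $Q_2,R_2,H_2$ are called $Q,R,H_a$.}
\begin{equation}
Q_jw=f_j(\cdot)w,\quad R_ju=\int_a^b dx\,g_j(x)u(x),\quad H_j=K-Q_jR_j,
\quad j=1,2. \label{QRH}
\end{equation}
Subtracting kernels, one finds
\begin{equation}
(H_1u)(x)=-\int_x^b dx'\,h(x,x')u(x'),\quad
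(H_2u)(x)=\int_a^x dx'\,h(x,x')u(x'). \label{H12}
\end{equation}

Call a bounded operator $V$ in $\cH$ \emph{causal} if, for each $t\in(a,b)$,
$Vu$ vanishes a.e.\ on $(a,t)$ whenever $u$ does. The causal operators form a
norm closed algebra which contains $I$ and $H_2$.

\begin{lemma} \label{ldelay}
There are causal finite rank contractions $X_N$, converging strongly to $I$
as $N\to\infty$, such that $X_NV$ is nilpotent for every causal $V$.
\end{lemma}
\begin{proof}
For large $N$, let $t_0<\dots<t_r$ be the integer multiples of $1/N$ in
$(a,b)\cap[-N,N]$. Set
\begin{equation}
(X_Nu)(x)=N\int_{t_{k-1}}^{t_k}dx'\,u(x'),\quad t_k<x<t_{k+1},\;
1\leq k\leq r-1, \label{X}
\end{equation}
and $X_Nu=0$ outside $(t_1,t_r)$. Then $X_N$ is causal and of finite rank,
and $\|X_N\|\leq1$ by H\"older's inequality. If $u$ is continuous with
compact support in $(a,b)$, then $X_Nu\to u$ in $L^\infty$, with supports in
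a fixed bounded set. Such $u$ are dense, so $X_N\to I$ strongly.

Let $V$ be causal. Every function in the range of $X_N$ vanishes on $(a,t_1)$
and on $(t_r,b)$. If $u$ vanishes on $(a,t_k)$, $k<r$, then so does $Vu$, and
hence $X_NVu$ vanishes on $(a,t_{k+1})$. Therefore $(X_NV)^r=0$.
\end{proof}

\begin{lemma} \label{lvolt}
Assume Hypothesis \ref{hyp} and let $j\in\{1,2\}$. \\
$(i)$ There are nilpotent finite rank operators $V_N$ which converge to $H_j$
in $\cB_2$, and also in $\cB_1$ if $K\in\cB_1$. \\
$(ii)$ $I-\alpha H_j$ has a bounded inverse for every $\alpha\in\bbC$.
\end{lemma}
\begin{proof}
The reflection $x\mapsto-x$ interchanges the roles of the two indices, so we
may take $j=2$.

$(i)$ Put $V_N=X_NH_2$, which is nilpotent by Lemma \ref{ldelay}. For $p=1,2$
and $T\in\cB_p$ one has $\|(I-X_N)T\|_p\to0$. Indeed, for $T$ of rank one
this is strong convergence, and the general case follows by linearity and
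density, since $\|I-X_N\|\leq2$. Apply this to $T=H_2$, which by \eqref{QRH}
lies in $\cB_1$ if $K$ does.

$(ii)$ Fix $N$ so large that the causal operator $E=\alpha(H_2-V_N)$ has norm
less than one. By the Neumann series, $(I-E)^{-1}$ exists and is causal. Now
\begin{equation}
I-\alpha H_2=\big[I-\alpha X_NH_2(I-E)^{-1}\big](I-E),
\end{equation}
and the bracket is invertible because, by Lemma \ref{ldelay}, it differs from
$I$ by a nilpotent operator.
\end{proof}

By \eqref{H12}, the equations \eqref{volt1} and \eqref{volt2} say, column by
column, that $(I-\alpha H_j)\hat f_j=f_j$. They therefore have unique square
integrable solutions, given by
\begin{equation}
\hat f_j(\cdot,\alpha)w=(I-\alpha H_j)^{-1}Q_jw,\quad w\in\bbC^{n_j}.
\label{fhat}
\end{equation}
As in \cite{GM03}, we form from them the $n\times n$ matrix, $n=n_1+n_2$,
\begin{equation}
U(x,\alpha)=\begin{pmatrix}
I_{n_1}-\alpha\int_x^b dx'\,g_1\hat f_1 & \alpha\int_a^x dx'\,g_1\hat f_2\\[1mm]
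\alpha\int_x^b dx'\,g_2\hat f_1 & I_{n_2}-\alpha\int_a^x dx'\,g_2\hat f_2
\end{pmatrix},\quad a\leq x\leq b. \label{U}
\end{equation}
The integrands $g_k(x')\hat f_j(x',\alpha)$ are integrable, so
$U(\cdot,\alpha)$ is continuous up to the endpoints, finite or not.

\begin{remark}
Put $C=(f_1\;\;f_2)$ and
$B=\big(\begin{smallmatrix}g_1\\-g_2\end{smallmatrix}\big)$. Then
\eqref{volt1} and \eqref{volt2} read $(\hat f_1\;\;\hat f_2)=CU$, and so
$U'=\alpha B(\hat f_1\;\;\hat f_2)=\alpha BCU$ a.e. This is the first-order
system mentioned in $(a)$ above. We make no use of it.
\end{remark}

\section{Reduction of the (modified) Fredholm determinant} \label{s3}

For an operator $F$ of finite rank, $\tr(F)$ and $\det(I-F)$ are computed by
restricting to any finite-dimensional subspace containing the range of $F$,
and
\begin{equation}
{\det}_2(I-F)=\det(I-F)e^{\tr(F)}. \label{det2}
\end{equation}
The usual rules for matrices thus apply to finite rank operators. Namely,
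$\det$ is multiplicative, $\det(I-YZ)=\det(I-ZY)$, $\tr(YZ)=\tr(ZY)$, and a
nilpotent $F$ satisfies $\tr(F)=0$ and $\det(I-F)=1$. About operators of
infinite rank we use only the fact that
\begin{equation}
\text{$\tr(\cdot)$ and $\det(I-\cdot)$ are continuous on $\cB_1$, and
${\det}_2(I-\cdot)$ is continuous on $\cB_2$} \label{cont}
\end{equation}
(see \cite[Chs.\ 3, 9]{Si05}). This fact can serve as the definition of these
functions, see Remark \ref{rcont}.

\begin{theorem}[\cite{GM03}, Theorems 3.2 and 3.3] \label{tmain}
Assume Hypothesis \ref{hyp}, let $\alpha\in\bbC$ and $j\in\{1,2\}$, and put
\begin{equation}
d_j(\alpha)={\det}_{\bbC^{n_j}}\big(I_{n_j}-\alpha R_j(I-\alpha H_j)^{-1}Q_j
\big),\quad \tau_j=\tr_{\bbC^{n_j}}(R_jQ_j). \label{dtau}
\end{equation}
$(i)$ One has ${\det}_2(I-\alpha H_j)=1$ and
\begin{equation}
{\det}_2(I-\alpha K)=d_j(\alpha)e^{\alpha\tau_j}. \label{HS}
\end{equation}
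$(ii)$ If $K\in\cB_1$, then $\tr(H_j)=0$, $\det(I-\alpha H_j)=1$, and
\begin{equation}
\tr(K)=\tau_j,\quad \det(I-\alpha K)=d_j(\alpha). \label{TC}
\end{equation}
$(iii)$ The quantities in \eqref{dtau} are also given by
\begin{align}
&\tau_j=\tr(Q_jR_j)=\int_a^b dx\,\tr_{\bbC^{n_j}}(g_j(x)f_j(x))
=\int_a^b dx\,\tr_{\bbC^m}(f_j(x)g_j(x)), \label{tau}\\
&d_j(\alpha)={\det}_{\bbC^{n_j}}\bigg(I_{n_j}-\alpha\int_a^b dx\,
g_j(x)\hat f_j(x,\alpha)\bigg), \label{dvolt}\\
&d_1(\alpha)={\det}_{\bbC^n}(U(a,\alpha)),\quad
d_2(\alpha)={\det}_{\bbC^n}(U(b,\alpha)). \label{dU}
\end{align}
\end{theorem}
\begin{proof}
Write $H,Q,R$ for $H_j,Q_j,R_j$, and take $V_N$ from Lemma \ref{lvolt}. Since
$V_N$ is nilpotent,
\begin{equation}
\tr(V_N)=0,\quad \det(I-\alpha V_N)={\det}_2(I-\alpha V_N)=1. \label{nil}
\end{equation}
The assertions about $H_j$ follow by \eqref{cont}. Next, put
$\widehat Q=(I-\alpha H)^{-1}Q$, so that $K=H+(I-\alpha H)\widehat QR$, and
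define the finite rank operators
\begin{equation}
K_N=V_N+(I-\alpha V_N)\widehat QR. \label{KN}
\end{equation}
Then $K_N-K=(V_N-H)(I-\alpha\widehat QR)$ tends to zero in $\cB_2$, and also
in $\cB_1$ if $K\in\cB_1$. Moreover,
$I-\alpha K_N=(I-\alpha V_N)(I-\alpha\widehat QR)$. Hence \eqref{nil} and the
rules for matrices give
\begin{equation}
\det(I-\alpha K_N)=d_j(\alpha),\quad
\tr(K_N)=\tr_{\bbC^{n_j}}\big(R(I-\alpha V_N)\widehat Q\big)
\underset{N\to\infty}{\longrightarrow}\tau_j. \label{key}
\end{equation}
Letting $N\to\infty$ and using \eqref{det2} and \eqref{cont}, we obtain both
\eqref{HS} and \eqref{TC}.

Finally, \eqref{tau} and \eqref{dvolt} result from inserting \eqref{QRH} and
\eqref{fhat} into \eqref{dtau}. At $x=a$ and $x=b$ the matrix \eqref{U} is
block triangular, and this gives \eqref{dU}.
\end{proof}

\begin{remark} \label{rcont}
The continuity \eqref{cont} does not depend on Lidskii's theorem. For a
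matrix $F$, apply $\lambda\leq e^{\lambda-1}$ to the eigenvalues of
$(I-F)^*(I-F)$. This gives
$|\det(I-F)|^2\leq\exp\big(\|F\|_2^2-2\operatorname{Re}\tr(F)\big)$, and hence
\begin{equation}
|{\det}_2(I-F)|\leq\exp\big(\|F\|_2^2/2\big)
\end{equation}
for all $F$ of finite rank. By Cauchy's estimate for
$z\mapsto{\det}_2(I-F-zG)$, the function ${\det}_2(I-\cdot)$ is Lipschitz on
$\cB_2$-bounded sets of finite rank operators. It thus has a unique
continuous extension to $\cB_2$. By \eqref{det2} and the inequalities
$|\tr(F)|\leq\|F\|_1$ and $\|F\|_2\leq\|F\|_1$, the functions $\tr(\cdot)$
and $\det(I-\cdot)$ likewise extend to $\cB_1$. Defining traces and
determinants as such extensions is the approach of \cite{GGK00}.
\end{remark}

\section{Operator-valued kernels and nuclear operators in $L^q$} \label{s4}

We close with two further settings in which the proof works. In the first,
the result is due to Carey, Gesztesy, Potapov, Sukochev, and Tomilov
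\cite{CGPST14} for $\det$, and to Gesztesy and Nichols \cite{GN15} for
${\det}_2$.

\begin{theorem}
Let $\cK,\cK_1,\cK_2$ be separable complex Hilbert spaces,
$\cH=L^2((a,b);\cK)$, and
\begin{equation}
f_j\in L^2((a,b);\cB_2(\cK_j,\cK)),\quad
g_j\in L^2((a,b);\cB_2(\cK,\cK_j)),\quad j=1,2.
\end{equation}
Then Lemma \ref{lvolt} and Theorem \ref{tmain}\,$(i)$, $(ii)$ hold, with the
determinant and the trace in \eqref{dtau} taken in $\cK_j$.
\end{theorem}
\begin{proof}
The operators $K$, $Q_j$, $R_j$ are Hilbert--Schmidt, so $Q_jR_j\in\cB_1$.
Choose finite rank orthogonal projections $\Pi_N$ in $\cK$ and $P_N$ in
$\cK_j$ which converge strongly to the identity. If $\Pi_N$ is applied to the
right-hand side of \eqref{X}, the proofs of Lemmas \ref{ldelay} and
\ref{lvolt} remain valid. In \eqref{KN}, replace $R$ by $P_NR$. Then $K_N$
has finite rank, and \eqref{key} becomes
\[
\det(I-\alpha K_N)={\det}_{\cK_j}\big(I-\alpha P_NR\widehat Q\big),\quad
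\tr(K_N)=\tr_{\cK_j}\big(P_NR(I-\alpha V_N)\widehat Q\big).
\]
Now $P_NR\to R$ and $(I-\alpha V_N)\widehat Q\to Q$ in the Hilbert--Schmidt
norm, and $\|YZ\|_1\leq\|Y\|_2\|Z\|_2$. Hence the two right-hand sides tend
to $d_j(\alpha)$ and $\tau_j$, while $K_N\to K$ in $\cB_2$, and in $\cB_1$ if
$K\in\cB_1$. One concludes as before.
\end{proof}

Next, let $1<q<\infty$ and $q^{-1}+(q')^{-1}=1$. The space $L^q((a,b);dx)^m$
has the approximation property. By Grothendieck \cite{Gr56} (see also
\cite[Ch.\ V]{GGK00}), $\tr(\cdot)$ and $\det(I-\cdot)$ therefore extend from
the finite rank operators to the nuclear operators on this space,
continuously in the nuclear norm.

\begin{theorem} \label{tLq}
Suppose that the entries of $f_j$ lie in $L^q((a,b);dx)$, that those of $g_j$
lie in $L^{q'}((a,b);dx)$, $j=1,2$, and that \eqref{kernel} defines a nuclear
operator $K$ in $L^q((a,b);dx)^m$. Then $I-\alpha H_j$ is invertible for all
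$\alpha\in\bbC$, and the conclusions of Theorem \ref{tmain}\,$(ii)$, $(iii)$
hold.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{ldelay} applies in $L^q$ as written. The nuclear
operators form a normed ideal in which the finite rank operators are dense,
and the nuclear norm dominates the operator norm. Together with \eqref{cont},
these are the only properties of $\cB_1$ used in Lemma \ref{lvolt} and
Theorem \ref{tmain}\,$(ii)$, $(iii)$. So those proofs apply with the nuclear
norm in place of $\|\cdot\|_1$.
\end{proof}

Step $(b)$ of the earlier proof is not available for Theorem \ref{tLq}. For
$q\neq2$, the space $\ell^q$, and hence $L^q$, has a closed subspace $M$
without the approximation property. Thus there are $e_k\in M$ and
$\varphi_k\in M^*$ such that $\sum_k\|\varphi_k\|\,\|e_k\|<\infty$,
$\sum_k\varphi_k(\cdot)e_k=0$ on $M$, and $\sum_k\varphi_k(e_k)=1$ (see
\cite[Sects.\ 1.e, 2.d of Vol.\ I and Sect.\ 1.g of Vol.\ II]{LT}). Extending
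the $\varphi_k$ by the Hahn--Banach theorem, one obtains a nuclear operator
in $L^q$ with square zero and trace one.

\end{document}
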